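\documentclass[journal,onecolumn,a4paper,12pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{mydef}{Definition}
\newtheorem{mylem}{Lemma}
\newtheorem{myprop}{Proposition}
\newtheorem{mythe}{Theorem}
\newtheorem{myrem}{Remark}

\newcommand{\Y}{\mathrm{Y}}
\newcommand{\X}{\hat{\mathrm{X}}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Fourier Multipliers and MAC Polarization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Polarizing a multiple access channel (MAC) keeps its symmetric sum-capacity, but it can shrink its symmetric capacity region. Nasser and Telatar found a single letter description of the MACs for which nothing is lost. This paper gives a short and self-contained proof of their theorem, for arbitrary finite Abelian groups and any number of users. The proof examines only one polarization step, and the same lemma yields both necessity and sufficiency.
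\end{abstract}

\section{Introduction}

Ar{\i}kan's polar codes \cite{Arikan} reach the symmetric capacity of a binary input channel by applying a simple transformation recursively to independent copies of the channel. The construction was carried over to alphabets of prime size by \c{S}a\c{s}o\u{g}lu et al.\ \cite{STA}, to $\mathbb{Z}_{2^r}$ by Park and Barg \cite{ParkBarg}, and to all finite Abelian groups by Sahebi and Pradhan \cite{SahebiPradhan}.

On a multiple access channel (MAC), each user can apply the transformation to its own inputs. \c{S}a\c{s}o\u{g}lu et al.\ \cite{STY} studied this for two users, and Abbe and Telatar \cite{AbbeTelatar} for any number of binary users. The resulting codes attain the symmetric sum-capacity, but in general they miss a part of the symmetric capacity region. Rate splitting \cite{STY} and monotone chain rules \cite{Monotone} avoid this loss, at the price of a more involved scheme. It is therefore useful to know when the plain construction loses nothing.

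Nasser \cite{Nasser} answered this question for combinations of linear channels. Nasser and Telatar \cite{NT} then answered it for all MACs: there is no loss exactly when the Fourier transforms of certain posterior distributions are related by a \emph{pseudo-quadratic} function. Their proof, which is the only one we know of, goes through more than twenty auxiliary statements and four appendices.

This paper proves the same theorem from two observations. First, a single polarization step is lossless if and only if shifting the second user's input multiplies the Fourier transform of the first user's posterior by a phase that depends only on the frequency and the shift. We call such a system of phases a \emph{multiplier}. Second, the multipliers of $W^-$ and of $W^+$ can be described exactly in terms of those of $W$, each by one product rule. These two rules are the two halves of the definition of a pseudo-quadratic function, so both directions of the theorem follow from them.

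We keep the framework of \cite{NT} and several of its ideas, which are identified in Section \ref{secDisc}. None of its results is assumed. We use only elementary properties of mutual information and the injectivity of the Fourier transform.

Section \ref{secPrelim} gives the definitions and states the theorem. Section \ref{secOne} characterizes the MACs that lose nothing in one step. Section \ref{secTwo} proves the theorem for two users, and Section \ref{secMany} deduces the case of $m$ users.

\section{Preliminaries}
\label{secPrelim}

Until Section \ref{secMany}, $W:G_1\times G_2\longrightarrow\mathcal{Z}$ is a two-user MAC whose input alphabets are finite Abelian groups and whose output alphabet is finite. The notation $(X,Y)\stackrel{W}{\longrightarrow}Z$ means that $X$ and $Y$ are independent uniform inputs and that $Z$ is the resulting output. We put $I_1(W):=I(X;ZY)$.

\subsection{Polarization}

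Take two independent copies $(X_1,Y_1)\stackrel{W}{\longrightarrow}Z_1$ and $(X_2,Y_2)\stackrel{W}{\longrightarrow}Z_2$, and let
$$U_1=X_1-X_2,\qquad U_2=X_2,\qquad V_1=Y_1-Y_2,\qquad V_2=Y_2.$$
These four variables are independent and uniform. The MACs $W^-$ and $W^+$ are defined by
$$(U_1,V_1)\stackrel{W^-}{\longrightarrow}(Z_1,Z_2),\qquad (U_2,V_2)\stackrel{W^+}{\longrightarrow}(Z_1,Z_2,U_1,V_1).$$
For a finite word $s\in\{-,+\}^\ast$ of length $|s|$, the MAC $W^s$ is obtained by applying the letters of $s$ in order. The empty word gives $W$.

\begin{mydef}
Polarization \emph{$\ast$-preserves} $I_1$ for $W$ if $2^{-n}\sum_{|s|=n}I_1(W^s)=I_1(W)$ for every $n\geq0$.
\end{mydef}

Let $\delta(W):=2I_1(W)-I_1(W^-)-I_1(W^+)$ be the loss in one step. As in \cite{STY}, the chain rule gives
$$2I_1(W)=I(U_1U_2;Z_1Z_2V_1V_2)=I(U_1;Z_1Z_2V_1V_2)+I_1(W^+).$$
Since $I_1(W^-)=I(U_1;Z_1Z_2V_1)$, we obtain
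\begin{equation}
\label{eqLoss}
\delta(W)=I(U_1;V_2|Z_1Z_2V_1)\geq0.
\end{equation}
Adding up the losses of the first $n$ levels gives
\begin{equation}
\label{eqTele}
I_1(W)-2^{-n}\sum_{|s|=n}I_1(W^s)=\sum_{|s|<n}2^{-|s|-1}\delta(W^s).
\end{equation}
Hence \emph{polarization $\ast$-preserves $I_1$ for $W$ if and only if $\delta(W^s)=0$ for all $s\in\{-,+\}^\ast$.}

\subsection{The discrete Fourier transform}

Write $G_1=\mathbb{Z}_{N_1}\times\ldots\times\mathbb{Z}_{N_k}$ and $\T=\{\lambda\in\mathbb{C}:|\lambda|=1\}$. For $\xi,x\in G_1$, let
$$\chi_\xi(x):=e^{-j2\pi(\xi_1x_1/N_1+\ldots+\xi_kx_k/N_k)}\in\T.$$
This is a group homomorphism in each of $\xi$ and $x$. The discrete Fourier transform (DFT) of $g:G_1\to\mathbb{C}$ is $\hat g(\xi)=\sum_x g(x)\chi_\xi(x)$. The DFT is linear and injective. We denote the complex conjugate of $\lambda$ by $\lambda^\ast$.

\subsection{Useful notation}

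Let $(X,Y)\stackrel{W}{\longrightarrow}Z$. We use the following objects from \cite{NT}:
\begin{itemize}
\item $\Y^z(W):=\{y\in G_2:P_{Y,Z}(y,z)>0\}$.
\item $p_{y,z}(x):=P_{X|Y,Z}(x|y,z)$ for $y\in\Y^z(W)$. Note that $\hat p_{y,z}(0)=1$.
\item $\X^z(W):=\{\xi\in G_1:\hat p_{y,z}(\xi)\neq0\text{ for some }y\in\Y^z(W)\}$.
\item $\D(W):=\bigcup_{z\in\mathcal{Z}}\{(\xi,y'-y):\xi\in\X^z(W),\;y,y'\in\Y^z(W)\}$.
\end{itemize}
We call $(y,z)$ \emph{$d$-admissible} if both $y$ and $y+d$ lie in $\Y^z(W)$. If moreover $\hat p_{y,z}(\xi)\neq0$, we call $(y,z)$ a \emph{witness} of $(\xi,d)$. The posteriors of $W^-$ and $W^+$ are written $p^-$ and $p^+$.

\subsection{Pseudo-quadratic functions}

\begin{mydef}[\cite{NT}]
Let $D\subset G_1\times G_2$. A function $F:D\to\T$ is \emph{pseudo-quadratic} if each nonempty section $\{d:(\xi,d)\in D\}$ or $\{\xi:(\xi,d)\in D\}$ is a subgroup, and $F$ is a group homomorphism along each of these sections.
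\end{mydef}

We always extend such a function by zero, so that it maps $G_1\times G_2$ to $\T\cup\{0\}$ and has support $D$. With this convention, a mapping $F:G_1\times G_2\to\T\cup\{0\}$ with support $D$ is pseudo-quadratic if and only if
\begin{align}
F(\xi,d_1-d_2)&=F(\xi,d_1)F(\xi,d_2)^\ast&&\text{for all }(\xi,d_1),(\xi,d_2)\in D,\label{eqPQm}\\
F(\xi_1+\xi_2,d)&=F(\xi_1,d)F(\xi_2,d)&&\text{for all }(\xi_1,d),(\xi_2,d)\in D.\label{eqPQp}
\end{align}
Indeed, the right hand sides are nonzero, so these identities make the sections closed under subtraction and addition respectively. In a finite group, either property makes a nonempty subset a subgroup. The identities themselves then express the homomorphism property.

\begin{mydef}[\cite{NT}]
\label{defComp}
$W$ is \emph{polarization compatible} (with respect to the first user) if there is a pseudo-quadratic function $F:D\to\T$ such that:
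\begin{itemize}
\item $\D(W)\subset D$.
\item $\hat p_{y',z}(\xi)=F(\xi,y'-y)\hat p_{y,z}(\xi)$ for all $z\in\mathcal{Z}$, $\xi\in\X^z(W)$ and $y,y'\in\Y^z(W)$.
\end{itemize}
\end{mydef}

\subsection{Main result}

\begin{mythe}[Nasser and Telatar {\cite[Theorem 1]{NT}}]
\label{MainThe}
Polarization $\ast$-preserves $I_1$ for a two-user MAC $W$ if and only if $W$ is polarization compatible.
\end{mythe}

\section{A condition for the preservation of $I_1$ in one step}
\label{secOne}

\begin{mydef}
A \emph{multiplier} for $W$ is a mapping $F:G_1\times G_2\to\T\cup\{0\}$ such that
\begin{equation}
\label{eqMult}
\hat p_{y+d,z}(\xi)=F(\xi,d)\,\hat p_{y,z}(\xi)
\end{equation}
for all $(\xi,d)\in G_1\times G_2$ and all $d$-admissible $(y,z)$.
\end{mydef}

\begin{mylem}
\label{lemBasic}
Suppose that $W$ has a multiplier. Then:
\begin{enumerate}
\item $\D(W)$ is the set of pairs $(\xi,d)$ that have a witness.
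\item $W$ has a unique multiplier $f_W$ with support $\D(W)$. A mapping $F:G_1\times G_2\to\T\cup\{0\}$ is a multiplier for $W$ if and only if it \emph{extends} $f_W$, i.e., agrees with $f_W$ on $\D(W)$.
\end{enumerate}
\end{mylem}
\begin{proof}
By \eqref{eqMult}, if $\hat p_{y,z}(\xi)$ vanishes for one $y\in\Y^z(W)$, then it vanishes for all of them. This gives 1). If $(\xi,d)$ has a witness $(y,z)$, every multiplier takes the nonzero value $\hat p_{y+d,z}(\xi)/\hat p_{y,z}(\xi)$ at $(\xi,d)$. If it has none, \eqref{eqMult} reads $0=0$ whatever $F(\xi,d)$ is. This gives 2).
\end{proof}

\begin{myrem}
\label{remComp}
$W$ is polarization compatible if and only if it has a pseudo-quadratic multiplier. Indeed, the second requirement of Definition \ref{defComp} is equivalent to \eqref{eqMult}, because both sides of \eqref{eqMult} vanish for $\xi\notin\X^z(W)$. The first requirement holds for every multiplier by Lemma \ref{lemBasic}.
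\end{myrem}

From now on, $\omega=(y_1,z_1,y_2,z_2)$ denotes a value of $(Y_1,Z_1,Y_2,Z_2)$ of positive probability, and also the event that this value is taken. We put
$$\omega+d:=(y_1+d,z_1,y_2+d,z_2),\qquad \pi_\omega(u):=\mathbb{P}[U_1=u\,|\,\omega].$$
Given $\omega$, the variables $X_1$ and $X_2$ are independent, with distributions $p_{y_1,z_1}$ and $p_{y_2,z_2}$. Therefore,
\begin{equation}
\label{eqPi}
\hat\pi_\omega(\xi)=\E[\chi_\xi(X_1-X_2)\,|\,\omega]=\hat p_{y_1,z_1}(\xi)\,\hat p_{y_2,z_2}(\xi)^\ast.
\end{equation}

\begin{mylem}
\label{lemOne}
$\delta(W)=0$ if and only if $W$ has a multiplier.
\end{mylem}
\begin{proof}
Changing $V_2$ while keeping $(Z_1,Z_2,V_1)$ fixed amounts to replacing $\omega$ by some $\omega+d$. So by \eqref{eqLoss}, $\delta(W)=0$ if and only if $\pi_{\omega+d}=\pi_\omega$ whenever $(y_1,z_1)$ and $(y_2,z_2)$ are $d$-admissible. By \eqref{eqPi}, this says that for all such pairs and all $\xi$,
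\begin{equation}
\label{eqCrit}
\hat p_{y_1+d,z_1}(\xi)\,\hat p_{y_2+d,z_2}(\xi)^\ast=\hat p_{y_1,z_1}(\xi)\,\hat p_{y_2,z_2}(\xi)^\ast.
\end{equation}

If $W$ has a multiplier, the left side of \eqref{eqCrit} is $|f_W(\xi,d)|^2$ times the right side. This factor is $1$ on $\D(W)$, and the right side vanishes outside $\D(W)$. Hence \eqref{eqCrit} holds.

Conversely, assume \eqref{eqCrit}. Taking the two pairs equal gives
\begin{equation}
\label{eqMod}
|\hat p_{y+d,z}(\xi)|=|\hat p_{y,z}(\xi)|\quad\text{for every $d$-admissible }(y,z).
\end{equation}
So each witness $(y,z)$ of $(\xi,d)$ yields a ratio $\hat p_{y+d,z}(\xi)/\hat p_{y,z}(\xi)\in\T$. By \eqref{eqCrit}, the ratios $\lambda_1,\lambda_2$ of any two witnesses satisfy $\lambda_1\lambda_2^\ast=1$, so they are equal. Let $F(\xi,d)$ be this common ratio, or $0$ if there is no witness. Then \eqref{eqMult} holds for the witnesses. For the other $d$-admissible pairs, both of its sides vanish by \eqref{eqMod}.
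\end{proof}

\section{Two-user MACs with $\ast$-preserved $I_1$}
\label{secTwo}

By \eqref{eqTele} and Lemma \ref{lemOne}, polarization $\ast$-preserves $I_1$ for $W$ if and only if every $W^s$ has a multiplier. It remains to see how multipliers pass from a MAC to its two transforms.

\subsection{The multipliers of $W^-$ and $W^+$}

\begin{mylem}
\label{lemRules}
Suppose that $W$ has a multiplier. Let $f=f_W$, and let $F:G_1\times G_2\to\T\cup\{0\}$ be any mapping.
\begin{enumerate}
\item $F$ is a multiplier for $W^-$ if and only if
$$F(\xi,d_1-d_2)=f(\xi,d_1)f(\xi,d_2)^\ast\quad\text{for all }(\xi,d_1),(\xi,d_2)\in\D(W).$$
\item $F$ is a multiplier for $W^+$ if and only if
$$F(\xi_1+\xi_2,d)=f(\xi_1,d)f(\xi_2,d)\quad\text{for all }(\xi_1,d),(\xi_2,d)\in\D(W).$$
\end{enumerate}
\end{mylem}
\begin{proof}
By Lemma \ref{lemOne} we have $\delta(W)=0$, so $\pi_\omega$ depends only on $(z_1,z_2,y_1-y_2)$.

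1) It follows that $p^-_{y_1-y_2,(z_1,z_2)}=\pi_\omega$. Moreover, $\Y^{(z_1,z_2)}(W^-)=\Y^{z_1}(W)-\Y^{z_2}(W)$. Thus the pairs of elements of this set are the pairs
$$y_1-y_2\quad\text{and}\quad(y_1+d_1)-(y_2+d_2),$$
where $(y_i,z_i)$ is $d_i$-admissible for $i=1,2$. By \eqref{eqPi}, $F$ is a multiplier for $W^-$ if and only if, for all such choices and all $\xi$,
$$\hat p_{y_1+d_1,z_1}(\xi)\,\hat p_{y_2+d_2,z_2}(\xi)^\ast=F(\xi,d_1-d_2)\,\hat p_{y_1,z_1}(\xi)\,\hat p_{y_2,z_2}(\xi)^\ast.$$
Since $f$ is a multiplier for $W$, this is the same as
$$\big[F(\xi,d_1-d_2)-f(\xi,d_1)f(\xi,d_2)^\ast\big]\,\hat p_{y_1,z_1}(\xi)\,\hat p_{y_2,z_2}(\xi)^\ast=0.$$
The product after the bracket is nonzero exactly when $(y_i,z_i)$ is a witness of $(\xi,d_i)$ for $i=1,2$. The two pairs can be chosen independently, so the claim follows from part 1) of Lemma \ref{lemBasic}.

2) Write an output of $W^+$ as $z^+=(z_1,z_2,u,y_1-y_2)$. The second input of $W^+$ is $y_2$ and its output is $z^+$ exactly when $\omega$ occurs and $U_1=u$. Replacing $\omega$ by $\omega+d$ changes neither $z^+$ nor $\pi_\omega$. Hence $(y_2,z^+)$ is $d$-admissible for $W^+$ if and only if $(y_1,z_1)$ and $(y_2,z_2)$ are $d$-admissible for $W$ and $\pi_\omega(u)>0$. Define
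$$g_{\omega,\xi}(u):=\E\big[\mathbf{1}_{\{U_1=u\}}\chi_\xi(U_2)\,\big|\,\omega\big]=
\begin{cases}\pi_\omega(u)\,\hat p^+_{y_2,z^+}(\xi)&\text{if }\pi_\omega(u)>0,\\0&\text{otherwise.}\end{cases}$$
Multiply condition \eqref{eqMult} for $W^+$ by $\pi_\omega(u)=\pi_{\omega+d}(u)$. We find that $F$ is a multiplier for $W^+$ if and only if the equality of functions on $G_1$
\begin{equation}
\label{eqG}
g_{\omega+d,\xi}=F(\xi,d)\,g_{\omega,\xi}
\end{equation}
holds for all $(\xi,d)$ and all $d$-admissible $(y_1,z_1)$ and $(y_2,z_2)$.

Now take the DFT in $u$. For $\xi=\xi_1+\xi_2$, we have
$$\hat g_{\omega,\xi}(\xi_1)=\E\big[\chi_{\xi_1}(X_1-X_2)\,\chi_{\xi_1+\xi_2}(X_2)\,\big|\,\omega\big]=\hat p_{y_1,z_1}(\xi_1)\,\hat p_{y_2,z_2}(\xi_2).$$
Passing from $\omega$ to $\omega+d$ multiplies this by $f(\xi_1,d)f(\xi_2,d)$. Since the DFT is injective, \eqref{eqG} holds for all $\xi$ if and only if, for all $\xi_1$ and $\xi_2$,
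$$\big[F(\xi_1+\xi_2,d)-f(\xi_1,d)f(\xi_2,d)\big]\,\hat p_{y_1,z_1}(\xi_1)\,\hat p_{y_2,z_2}(\xi_2)=0.$$
The product after the bracket is nonzero exactly when $(y_i,z_i)$ is a witness of $(\xi_i,d)$ for $i=1,2$. We conclude as in 1).
\end{proof}

\subsection{Polarization compatibility is necessary}

\begin{myprop}
\label{propNec}
If polarization $\ast$-preserves $I_1$ for $W$, then $W$ is polarization compatible.
\end{myprop}
\begin{proof}
Every $W^s$ has a multiplier, so $f_s:=f_{W^s}$ is defined for all $s$. A witness of $(\xi,d)\in\D(W^s)$ is also a witness of $(\xi,0)$ and of $(0,d)$, and it shows that $f_s(\xi,0)=f_s(0,d)=1$. Apply Lemma \ref{lemRules} to $W^s$, with $d_2=0$ in 1) and $\xi_2=0$ in 2). This shows that $f_{(s,-)}$ and $f_{(s,+)}$ both extend $f_s$. In particular, every $f_s$ extends $f_W$ and is therefore a multiplier for $W$.

Choose $s$ for which $|\D(W^s)|$ is largest. Then $f_{(s,-)}=f_{(s,+)}=f_s$, so $f_s$ is a multiplier for both $W^{(s,-)}$ and $W^{(s,+)}$. Lemma \ref{lemRules}, applied to $W^s$ with $F=f=f_s$, now gives \eqref{eqPQm} and \eqref{eqPQp}. Thus $f_s$ is a pseudo-quadratic multiplier for $W$, and Remark \ref{remComp} applies.
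\end{proof}

\subsection{Polarization compatibility is sufficient}

\begin{myprop}
\label{propSuf}
If $W$ is polarization compatible, then polarization $\ast$-preserves $I_1$ for $W$.
\end{myprop}
\begin{proof}
By Remark \ref{remComp}, $W$ has a pseudo-quadratic multiplier $F$. Since $F$ extends $f_W$, the identities \eqref{eqPQm} and \eqref{eqPQp} imply the two conditions of Lemma \ref{lemRules}. Hence the same $F$ is a multiplier for $W^-$ and for $W^+$. By induction, it is a multiplier for every $W^s$.
\end{proof}

Together, Propositions \ref{propNec} and \ref{propSuf} prove Theorem \ref{MainThe}.

\section{Generalization to $m$-user MACs}
\label{secMany}

Consider an $m$-user MAC $W:G_1\times\ldots\times G_m\longrightarrow\mathcal{Z}$, in which each user applies the transformation of Section \ref{secPrelim} in its own finite Abelian group. For $S\subset\{1,\ldots,m\}$, let $I_S(W):=I(X_S;ZX_{S^c})$, computed with independent uniform inputs. These numbers define the symmetric capacity region, and $\ast$-preservation of $I_S$ is defined as for $I_1$. Let $W_S$ be the two-user MAC obtained by merging the users in $S$ into a first user and the remaining ones into a second user.

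\begin{mythe}[{\cite[Theorem 2]{NT}}]
Polarization $\ast$-preserves $I_S$ for $W$ if and only if $W_S$ is polarization compatible.
\end{mythe}
\begin{proof}
The transformation acts coordinatewise, so it commutes with merging users. Hence $I_S(W^s)=I_1((W_S)^s)$ for every $s$, and Theorem \ref{MainThe} applies to $W_S$.
\end{proof}

\section{Discussion and Conclusion}
\label{secDisc}

Several ingredients above come from \cite{NT}, whose arXiv numbering we follow. The reduction to $\delta(W^s)=0$ is Lemma 1 there, the criterion \eqref{eqCrit} is Lemma 5, and the computation showing that a multiplier satisfies \eqref{eqCrit} is that of Lemma 9. Our $f_W$ is the function $\hat f_W$ of that paper. The two product rules appear there as necessary conditions, under stronger hypotheses, in Propositions 5 and 6, and the proof of the latter also uses Fourier inversion in $u$. Stopping when $\D(W^s)$ can no longer grow is the idea of Proposition 7.

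The argument is shortened in two places.
\begin{itemize}
\item In \cite{NT}, $\hat f_W$ is constructed under the assumption that no loss occurs along the entire branch $W,W^-,W^{(-,-)},\ldots$ This takes an induction on Kronecker powers of the polarization kernel, a product identity with $2^n$ factors, and an argument with roots of unity (Lemmas 6--8 and Appendix B). Here the diagonal case \eqref{eqMod} of the one-step criterion replaces all of this, and the existence of $f_W$ turns out to be equivalent to $\delta(W)=0$.
\item Necessity and sufficiency are treated in \cite{NT} by separate computations, which also have to track the sets $\D(W^-)$ and $\D(W^+)$ (Appendices C, D and E). Lemma \ref{lemRules} is an equivalence, so one computation for each transform serves both directions. Because multipliers may take the value $0$, the required information about these sets is contained in the product rules and needs no argument of its own.
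\end{itemize}

Finally, since Lemmas \ref{lemOne} and \ref{lemRules} involve one step at a time, the proof bounds the depth at which a loss must show. Let $N=|G_1||G_2|$, and suppose that the left side of \eqref{eqTele} vanishes for $n=N+1$. Then $W^s$ has a multiplier whenever $|s|\leq N$. Start from the empty word, and keep appending a letter that strictly enlarges $\D(W^s)$ as long as there is one. Since $1\leq|\D(W^s)|\leq N$, this stops at a word with $|s|\leq N-1$, where $f_{(s,-)}=f_{(s,+)}=f_s$. As in Proposition \ref{propNec}, $W$ is then polarization compatible. So if nothing of $I_1$ is lost in the first $|G_1||G_2|+1$ levels, nothing is ever lost.

\end{document}
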